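\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\uu}{\mathtt u}
\newcommand{\dd}{\mathtt d}
\newcommand{\lb}{\mathtt{[}}
\newcommand{\rb}{\mathtt{]}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\cp}{\mathsf{copy}}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\Bal}{\mathrm{Bal}}
\newcommand{\problem}[3]{\medskip\noindent\textsc{#1}.\newline\textbf{Input:} #2\newline\textbf{Output:} #3\medskip}

\title{Binomial inversion and equality of growth series of indexed languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether two languages contain the same number of words of each length.
For unambiguous context-free languages this is decidable, because their growth series are algebraic.
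We show that decidability is lost on the next level of the pushdown hierarchy.
For a deterministic order-2 pushdown automaton or an unambiguous indexed grammar, it is $\Pi^0_1$-complete to decide whether the growth series equals a fixed rational function.
It is $\Sigma^0_2$-complete to decide whether the series is rational, algebraic, holonomic, or differentially algebraic.
Both results hold already for input-driven automata, whose universality, inclusion, and equivalence problems are decidable.

These automata cannot verify computations of counter machines.
We give each word a sign and arrange for the words describing faulty computations to cancel.
The cancellation comes from an orthogonality relation between shift operators, which tests two numbers for equality while only incrementing and reading counters.
A $q$-analogue of this relation gives undecidability for unambiguous EDT0L languages with $O(n^\varepsilon)$ words up to length $n$.
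\end{abstract}

\section{Introduction}

\subparagraph{Growth series.}
The \emph{growth series} of a language $L\subseteq\Sigma^*$ is
$G_L(z)=\sum_{n\ge 0}|L\cap\Sigma^n|\cdot z^n$.
Chomsky and Sch\"utzenberger proved that $G_L$ is algebraic when $L$ has an unambiguous context-free grammar \cite{CS63}.
Consequently, one can decide whether two such languages have the same growth series \cite{SS78}, and this can even be done in the counting hierarchy \cite{BCNSW23}.
This fact underlies the \emph{counting approach} to decision problems.
For example, a language is universal exactly when its growth series is $1/(1-|\Sigma|z)$, so universality of unambiguous context-free grammars is decidable \cite{SS78,Cle20}.

For ambiguous context-free grammars, the same observation shows that equality of growth series is undecidable, since universality is.
Further undecidable counting problems for pushdown automata are given in \cite{IMR19}.

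\subparagraph{Indexed languages.}
Aho's \emph{indexed grammars} equip each nonterminal with a stack \cite{Aho68}.
They generate the languages of \emph{order-2 pushdown automata}, whose memory is a stack of stacks \cite{Mas76}, and their emptiness problem is decidable \cite{Aho68}.
The subclass of EDT0L languages \cite{RS80} describes, among other things, the solution sets of equations in free groups \cite{CDE16}.

Growth series of indexed languages need not be algebraic, as these languages can have intermediate growth \cite{GM99}.
Adams, Freden, and Mishna extended the Chomsky--Sch\"utzenberger translation to unambiguous indexed grammars, obtaining systems of functional equations for their growth series \cite{AFM13}.
To our knowledge, it has remained open whether the resulting series can be tested for equality, even for deterministic automata.

\subparagraph{Undecidability at order two.}
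Several quantitative questions about indexed languages are undecidable.
One cannot decide whether such a language contains a word with equally many $a$'s and $b$'s; see \cite{CZ24} for an overview and for decidable problems of this kind.
That question concerns the letters of a single word, and not the number of words.
The closest earlier result is due to Kobayashi, Dal Lago, and Grellois, who showed that almost-sure termination of probabilistic recursion schemes of order two is undecidable \cite{KDG20}.
It concerns one real value of a generating function, whereas we compare two series coefficient by coefficient.
Recently, Xiao and Sun proved that equivalence of deterministic recursion schemes is undecidable at order four \cite{XS26}.

\subparagraph{Our contributions.}
We show that the counting approach has no analogue for indexed languages.
This holds already for \emph{input-driven automata}: deterministic order-2 pushdown automata without $\varepsilon$-moves in which the input letter alone determines the stack operation.
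We use one fixed alphabet of ten letters, with fixed operations.
The resulting languages form an effective Boolean algebra with decidable emptiness.
Thus we can decide whether two of them are equal, and yet we cannot decide whether they are equinumerous.

\begin{theorem}\label{thm:equality}
It is $\Pi^0_1$-complete to decide whether the growth series of a given input-driven automaton is $z/(1-8z)$.
Hence equality of growth series is undecidable for deterministic order-2 pushdown automata and for unambiguous indexed grammars.
\end{theorem}

\noindent
It is harder still to locate the series in the usual hierarchy of generating functions.

\begin{theorem}\label{thm:nature}
For each of the properties ``rational'', ``algebraic'', ``holonomic'', and ``differentially algebraic'', it is $\Sigma^0_2$-complete to decide whether the growth series of a given input-driven automaton has that property.
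\end{theorem}

\noindent
Undecidability does not depend on exponential growth.

\begin{theorem}\label{thm:sparse}
Fix $\varepsilon>0$. Equality of growth series is undecidable for unambiguous EDT0L systems generating at most $2n^\varepsilon$ words of length at most $n$, for every $n\ge1$.
\end{theorem}

\noindent
Since emptiness is decidable, no automaton in our class can select the correct computations of a counter machine.
We therefore accept faulty computations as well, and make them contribute equally to two languages.
Counting faulty objects so that they cancel is a known strategy; Garrabrant and Pak use it modulo two for permutation patterns \cite{GP15}.
The identity that we need is classical binomial inversion \cite{GKP94}.
Our contribution is to implement it as an exact equality test on a stack from which nothing is ever erased.

We define the automata in \cref{sec:automata}.
\cref{sec:skeletons} expresses halting as a balance condition on the words of a regular language, and \cref{sec:counting} detects balance by signed counting.
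\cref{thm:equality,thm:nature} are proved in \cref{sec:undecidability}, and \cref{thm:sparse} in \cref{sec:sparse}.
We close in \cref{sec:conclusions} with two open problems.
Two routine proofs are given in the appendix.

\subparagraph{Notation.}
We write $|w|$ for the length of a word and $|w|_a$ for its number of $a$'s.
The \emph{falling factorial} is $(j)_k=j(j-1)\cdots(j-k+1)$, with $(j)_0=1$.
A series $f\in\Q[[z]]$ is \emph{differentially algebraic} if $P(z,f,f',\dots,f^{(r)})=0$ for some nonzero polynomial $P$ over $\Q$.
It is \emph{holonomic} if it satisfies a nontrivial linear differential equation with polynomial coefficients.
Rational series are algebraic, algebraic series are holonomic \cite{Sta80}, and holonomic series are differentially algebraic.

\section{Input-driven automata of order two}\label{sec:automata}

Let $\Gamma$ be a finite alphabet containing a symbol $\bot$.
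A \emph{stack} is a word in $\bot\Gamma^*$, with its top on the right, and a \emph{store} is a nonempty sequence of stacks.
The last stack of a store is the \emph{current} one, and its last symbol is the \emph{top symbol}.
There are four kinds of operations on stores:
\begin{itemize}
\item $\push_\gamma$ appends $\gamma\in\Gamma$ to the current stack;
\item $\pop$ removes the top symbol, unless this symbol is $\bot$;
\item $\cp$ appends a copy of the current stack to the store;
\item $\drop$ removes the current stack, unless it is the only one.
\end{itemize}
In the two exceptional cases the store does not change.

An \emph{input-driven automaton} is a tuple $A=(\Sigma,\Gamma,\op,Q,q_0,F,\delta)$.
The map $\op$ assigns an operation to each letter of $\Sigma$, the finite set of states $Q$ has initial state $q_0$ and final states $F$, and $\delta:Q\times\Sigma\times\Gamma\to Q$.
The run starts in $q_0$ with the single stack $\bot$.
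When the automaton reads $a$ in state $q$ with top symbol $\gamma$, it moves to $\delta(q,a,\gamma)$ and applies $\op(a)$.
The language $L(A)$ consists of the words whose run ends in $F$.
Up to inessential conventions, this is a special case of a deterministic order-2 pushdown automaton, restricted in the manner of visibly pushdown automata \cite{AM04}.

Our constructions use the alphabets
\[
\Sigma_0=\{\circ,\bullet,\dd,\#,\lb,\rb,\mathtt 0,\mathtt 1\},\qquad
\Sigma=\Sigma_0\cup\{+,-\},\qquad
\Gamma=\{\bot,\circ,\bullet,\dd,\#\}.
\]
Each of the letters $\circ,\bullet,\dd,\#$ pushes itself, and $+$ and $-$ push $\bot$.
The letter $\lb$ performs $\cp$, the letters $\mathtt 0$ and $\mathtt 1$ perform $\pop$, and $\rb$ performs $\drop$.

An \emph{indexed grammar} has productions of the form
$X[\gamma]\to w_0\,Y_1[v_1]\,w_1\cdots Y_k[v_k]\,w_k$,
with $\gamma\in\Gamma$, $v_i\in\Gamma^*$, and terminal words $w_i$.
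This production rewrites $X[x\gamma]$ into $w_0\,Y_1[xv_1]\,w_1\cdots Y_k[xv_k]\,w_k$.
Derivations start from a designated nonterminal with stack $\bot$.
The grammar is \emph{unambiguous} if no word has two derivation trees.
The classical translation of automata into grammars \cite{Mas76} gives the following; the details are in \cref{app:grammar}.

\begin{lemma}\label{lem:grammar}
From an input-driven automaton $A$ one can construct an unambiguous indexed grammar generating $L(A)$.
\end{lemma}

Automata with the same $\Sigma$, $\Gamma$, and $\op$ have the same store after reading the same word.
Their languages are therefore effectively closed under intersection, by a product construction, and under complement, by exchanging final and non-final states.
By \cref{lem:grammar} and Aho's emptiness test \cite{Aho68}, their universality, inclusion, and equivalence problems are decidable.
Our subject is the following problem.

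\problem{Growth equality problem}{Two automata, or two unambiguous grammars, for languages $K$ and $L$.}{Is $G_K=G_L$?}

\section{Balanced skeletons}\label{sec:skeletons}

A \emph{skeleton} is a word $s=s_1\#s_2\#\cdots s_m\#$ with $m\ge1$, whose \emph{blocks} $s_i$ belong to $\{\uu,\dd\}^*$.
Let $U_i=|s_i|_\uu$ and $D_i=|s_i|_\dd$ for $1\le i\le m$, and let $U_0=D_{m+1}=0$.
The skeleton is \emph{balanced} if
\[
U_i=D_{i+1}\qquad\text{for all }0\le i\le m .
\]
For a set $R$ of skeletons, let $\Bal(R)$ be the set of its balanced members.

\begin{example}\label{ex:skeleton}
The skeleton $\uu\uu\#\dd\dd\#$ is balanced, while $\uu\uu\#\dd\#$ and $\uu\#\dd\dd\#$ are not.
\end{example}

A \emph{counter machine} $M$ has finitely many counters and states, including an initial and a halting state.
Each non-halting state carries one instruction.
The instruction either increments a counter, or it tests a counter, decrements it if it is positive, and branches on the outcome.
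Let $H(M)$ be the set of those $x\in\N$ such that $M$ halts when started with $x$ in the first counter and zero in the others.
Every recursively enumerable set is effectively of the form $H(M)$ \cite{Min67}.
Hence emptiness of $H(M)$ is $\Pi^0_1$-complete, and finiteness of $H(M)$ is $\Sigma^0_2$-complete \cite{Soa87}.

\begin{lemma}\label{lem:machine}
From a counter machine $M$ one can construct a regular set of skeletons $R$ such that $\Bal(R)=\{\sigma_x\mid x\in H(M)\}$, for some skeletons $\sigma_x$ with $|\sigma_x|\ge 2^x$.
\end{lemma}

\begin{proof}
Following Minsky, assign distinct primes $c_1=2,c_2,\dots,c_k$ to the counters, and encode their values $x_1,\dots,x_k$ by $n=\prod_h c_h^{x_h}$.
A \emph{move} is a tuple $(p,\alpha,\beta,C,p')$.
It leads from $(p,n)$ to $(p',n')$ when $n\in C$ and $\alpha n=\beta n'$.
For a counter with prime $c$, an increment gives a move $(p,c,1,\N,p')$.
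A test gives the two moves $(p,1,c,c\N,p')$ and $(p,1,1,\N\setminus c\N,p'')$.
We add a new state $g$ with the moves $(g,2,1,\N,g)$ and $(g,1,1,\N,p_0)$, where $p_0$ is the initial state of $M$.

A computation from $(g,1)$ first doubles its number $x$ times, for some $x$, and then follows $M$ deterministically on input $x$.
So there is exactly one halting computation for each $x\in H(M)$, and there are no others.

Let $R$ consist of all skeletons
\[
(\dd^{\beta_0}\uu^{\alpha_1})^{n_1}\,\#\,(\dd^{\beta_1}\uu^{\alpha_2})^{n_2}\,\#\cdots(\dd^{\beta_{m-1}}\uu^{\alpha_m})^{n_m}\,\#
\]
satisfying the following conditions.
There are moves $(p_i,\alpha_i,\beta_i,C_i,p_{i+1})$, for $1\le i<m$, with $p_1=g$ and $p_m$ the halting state.
Moreover, $\beta_0=\alpha_m=0$, $n_1=1$, all $n_i$ are positive, and $n_i\in C_i$ for $i<m$.
A finite automaton can guess the moves and count each $n_i$ modulo $c_1\cdots c_k$, so $R$ is regular.

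In such a skeleton $U_i=\alpha_in_i$ and $D_i=\beta_{i-1}n_i$, and in particular $D_1=U_m=0$.
It is thus balanced exactly when $\alpha_in_i=\beta_in_{i+1}$ for all $1\le i<m$.
This says that $(p_1,n_1),\dots,(p_m,n_m)$ is a halting computation.
Let $\sigma_x$ be the skeleton of the halting computation for $x\in H(M)$.
It has a block with $n_i=2^x$, and every repeated factor is nonempty, so $|\sigma_x|\ge2^x$.
\end{proof}

\section{Detecting balance by signed counting}\label{sec:counting}

To check balance directly, an automaton would have to count down the $\uu$'s of the previous block while counting up those of the current one.
We look for a test that never decrements anything.

Consider two operators on functions $\varphi$ of $j\in\N$: the shift $(E\varphi)(j)=\varphi(j+1)$, and multiplication by $j$.
They generate a skew polynomial ring, with commutation rule $Ej=(j+1)E$.
The first increments a counter and the second reads it.
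Together with a final evaluation at $j=0$, they are enough to test equality.

\begin{lemma}[Binomial inversion, cf.~\cite{GKP94}]\label{lem:inversion}
For all $T,k\in\N$,
\[
\sum_{S\subseteq\{1,\dots,T\}}(-1)^{T-|S|}\,(|S|)_k=
\begin{cases}T!&\text{if }k=T,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The left-hand side is the value of $(E-1)^T(j)_k$ at $j=0$.
We have $(E-1)(j)_k=k\cdot(j)_{k-1}$ for $k\ge1$, and $(E-1)(j)_0=0$.
Hence $(E-1)^T(j)_k$ is zero for $T>k$, and it is $(k)_T\cdot(j)_{k-T}$ for $T\le k$.
At $j=0$ the latter vanishes unless $k=T$.
\end{proof}

\subparagraph{Decorations.}
Number the positions of a skeleton $s$ from $1$ to $|s|$.
A \emph{decoration} of $s$ first declares each $\uu$-position to be \emph{marked} or \emph{unmarked}.
It then assigns to each $\dd$-position $t$ a \emph{target} $\pi(t)<t$ of one of two types:
\begin{description}
\item[Type I:] a marked position in the block preceding that of $t$;
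\item[Type II:] a $\dd$-position in the same block as $t$.
\end{description}
Different positions may have the same target.
The \emph{sign} of the decoration is $(-1)^{a+b}$, where $a$ is the number of unmarked positions and $b$ is the number of $\dd$-positions with a target of type II.
Let $w(s)$ be the sum of the signs of all decorations of $s$.

\begin{lemma}\label{lem:weight}
If $s$ is balanced, then $w(s)=\prod_i U_i!>0$. Otherwise $w(s)=0$.
\end{lemma}

\begin{proof}
Fix the set $S_i$ of marked positions in each block $s_i$, and let $S_0=\emptyset$.
The targets can now be chosen independently.
Consider a $\dd$-position in $s_{i+1}$ that is preceded by $r$ other $\dd$'s in its block.
It has $|S_i|$ possible targets of type I and $r$ of type II, so its choices contribute the factor $|S_i|-r$.
The $\dd$-positions of $s_{i+1}$ together contribute $(|S_i|)_{D_{i+1}}$.
The marking of $s_i$ contributes $(-1)^{U_i-|S_i|}$, and $S_i$ affects no other factor.
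Using $U_0=D_{m+1}=0$ for the two extreme indices, we obtain
\[
w(s)=\prod_{i=0}^{m}\ \sum_{S_i}(-1)^{U_i-|S_i|}\,(|S_i|)_{D_{i+1}},
\]
where $S_i$ ranges over the subsets of a set of size $U_i$.
Apply \cref{lem:inversion} to each factor.
\end{proof}

\subparagraph{Encoding decorations as words.}
We encode a decorated skeleton over $\Sigma_0$, position by position.
A marked $\uu$ becomes $\bullet$, an unmarked $\uu$ becomes $\circ$, and $\#$ is kept.
A $\dd$ at position $t$ becomes
\[
\lb\ \mathtt 0^{\,t-1-\pi(t)}\ \mathtt 1\ \mathtt 0^{\,\pi(t)-1}\ \rb\ \dd .
\]
The bits stand for the positions $t-1,\dots,1$, in this order, and the single $\mathtt 1$ selects the target.
The code determines both the skeleton and the decoration.
Its length depends on the skeleton only:
\begin{equation}\label{eq:length}
\ell(s)=|s|+\sum_{t\text{ a $\dd$-position of }s}(t+1).
\end{equation}
For a set of skeletons $R$, let $K^+_R$ and $K^-_R$ be the sets of codes of the positive and of the negative decorations of members of $R$.

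\begin{example}
We continue \cref{ex:skeleton}.
The word $\bullet\bullet\#\,\lb\mathtt{010}\rb\,\dd\,\lb\mathtt{1000}\rb\,\dd\,\#$ encodes a decoration of $\uu\uu\#\dd\dd\#$.
The first $\dd$ targets position $2$ and the second targets the first $\dd$, so the sign is negative.
This skeleton has six positive and four negative decorations, all with codes of length $17$, and $6-4=2!$.
The skeleton $\uu\uu\#\dd\#$ has two decorations of each sign, and $\uu\#\dd\dd\#$ has one of each.
\end{example}

We combine the two sets into the single language
\[
L_R=\{+w\mid w\in K^+_R\}\ \cup\ \{-w\mid w\in\Sigma_0^*\setminus K^-_R\}.
\]

\begin{lemma}\label{lem:series}
For every set of skeletons $R$,
\[
G_{L_R}(z)=\frac{z}{1-8z}+z\cdot\Delta_R(z),
\qquad\text{where}\quad
\Delta_R(z)=\sum_{s\in\Bal(R)}w(s)\,z^{\ell(s)} .
\]
\end{lemma}

\begin{proof}
Since $|\Sigma_0|=8$, we have $G_{L_R}=z\cdot\big(G_{K^+_R}+\frac1{1-8z}-G_{K^-_R}\big)$.
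The encoding is injective, so \eqref{eq:length} gives $G_{K^+_R}-G_{K^-_R}=\sum_{s\in R}w(s)z^{\ell(s)}$.
By \cref{lem:weight}, only balanced skeletons contribute.
\end{proof}

\begin{lemma}\label{lem:automaton}
From a finite automaton for $R$ one can construct input-driven automata for $K^+_R$, $K^-_R$, $L_R$, and $(L_R)^*$.
\end{lemma}

\begin{proof}
We first build automata $A^+$ and $A^-$ for $K_R^+$ and $K_R^-$.
Their states record the state of a deterministic finite automaton $B$ for $R$, a sign which is initially positive, and one of three modes.
Every case not listed below leads to a rejecting sink.
\begin{description}
\item[Writing mode.] This is the initial mode.
On $\bullet$ or $\circ$, feed $\uu$ to $B$, and flip the sign if the letter is $\circ$.
On $\#$, feed $\#$ to $B$.
On $\lb$, enter scanning mode with a counter $c=0$ and a lowered flag. The counter ranges over $\{0,1,2\}$.
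\item[Scanning mode.] Let $\gamma$ be the top symbol.
The letter $\mathtt 0$ is allowed if $\gamma\neq\bot$; if $\gamma=\#$, then $c$ becomes $\min(c+1,2)$.
The letter $\mathtt 1$ is allowed if the flag is lowered and either $(c,\gamma)=(1,\bullet)$ or $(c,\gamma)=(0,\dd)$.
It raises the flag, and in the second case it flips the sign.
The letter $\rb$ is allowed if $\gamma=\bot$ and the flag is raised, and it leads to closing mode.
\item[Closing mode.] On $\dd$, feed $\dd$ to $B$ and return to writing mode.
\end{description}
The automaton $A^\pm$ accepts in writing mode, when $B$ accepts and the sign is $\pm$.

The following invariant holds by induction.
Whenever the automaton is in writing mode after reading the codes of $t-1$ positions, the store is a single stack.
This stack consists of $\bot$ and one symbol $\circ$, $\bullet$, $\dd$, or $\#$ for each of these positions.

Indeed, $\lb$ copies the stack, and successive bits see the positions $t-1,\dots,1$ on top of the copy.
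Since $\bot$ forbids a bit and is required for $\rb$, exactly $t-1$ bits are read, and exactly one of them is $\mathtt 1$.
The counter $c$ is $0$ within the current block and $1$ within the preceding one.
So the two cases allowed for $\mathtt 1$ are precisely the targets of types I and II.
Finally, $\rb$ restores the original stack and $\dd$ extends it.
Hence $L(A^\pm)=K^\pm_R$.

Until it enters the sink, $A^\pm$ drops only stacks that it has itself created, and it never sees anything below a $\bot$.
It therefore accepts the same words from every store with top symbol $\bot$.
The letters $+$ and $-$ create such a store.
The automaton for $L_R$ reads one of them and then runs $A^+$ or the complement of $A^-$, respectively.
It rejects if a second sign occurs.
The automaton for $(L_R)^*$ accepts the empty word and otherwise behaves in the same way, except at subsequent signs.
There it checks that the preceding factor is accepted, and starts afresh.
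\end{proof}

\section{Undecidability of the growth equality problem}\label{sec:undecidability}

\begin{proof}[Proof of \cref{thm:equality}]
The coefficients of the growth series of an automaton are computable, so the problem is in $\Pi^0_1$.
For hardness, take a counter machine $M$, let $R$ be given by \cref{lem:machine}, and construct an automaton for $L_R$ by \cref{lem:automaton}.
By \cref{lem:series}, its growth series is $z/(1-8z)$ exactly when $\Delta_R=0$.
By \cref{lem:weight}, all terms of $\Delta_R$ are positive.
Thus $\Delta_R=0$ if and only if $\Bal(R)=\emptyset$, that is, if and only if $H(M)=\emptyset$.

The series $z/(1-8z)$ is the growth series of the regular language $\{+w\mid w\in\Sigma_0^*\}$.
This gives the claim about deterministic order-2 automata, and \cref{lem:grammar} gives the claim about grammars.
\end{proof}

The same construction applies to the \emph{growth rate} $\limsup_n|L\cap\Sigma^n|^{1/n}$.

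\begin{corollary}\label{cor:rate}
It is undecidable whether the language of a given input-driven automaton has growth rate $9$.
\end{corollary}

\begin{proof}
A word of $L_R$ starts with a sign and contains no other sign.
So factorisations in $(L_R)^*$ are unique, and its growth series is $1/(1-G_{L_R})$.
If $H(M)=\emptyset$, this series is $(1-8z)/(1-9z)$, and the growth rate is $9$.
Otherwise $G_{L_R}$ dominates $h(z)=z/(1-8z)+z^k$ coefficientwise, for some $k\ge1$.
As $h(0)=0$ and $h(1/9)>1$, we have $h(z_0)=1$ for some $0<z_0<1/9$.
Then $\sum_i G_{L_R}^{\,i}$ diverges at $z_0$, and the growth rate exceeds $9$.
\end{proof}

For the second theorem we need a classical gap theorem, which goes back to Maillet and Ostrowski \cite{Ost20,LR86}.
A short proof is recalled in \cref{app:gap}.

\begin{lemma}\label{lem:gap}
Let $f=\sum_{k\ge0}a_kz^{n_k}$, where $0<n_0<n_1<\cdots$ and all $a_k\in\Q$ are nonzero.
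If the ratios $n_{k+1}/n_k$ are unbounded, then $f$ is not differentially algebraic.
\end{lemma}

\begin{proof}[Proof of \cref{thm:nature}]
Each of the four properties asserts that there is an equation of a certain shape, with rational coefficients, which the series satisfies.
A given equation is satisfied when all coefficients of a computable series vanish.
So each property is in $\Sigma^0_2$.

For hardness, let $W$ be a recursively enumerable set.
Construct a counter machine $M$ with $H(M)=\{x^2\mid x\in W\}$, and let $R$ be given by \cref{lem:machine}.
If $W$ is finite, then $\Delta_R$ is a polynomial.
In this case $G_{L_R}$ is rational, and it has all four properties.

Suppose that $W$ is infinite.
The terms of $\Delta_R$ are positive, so the exponents occurring in it are exactly the numbers $\ell(\sigma_{x^2})\ge2^{x^2}$ with $x\in W$.
There are infinitely many of them, say $n_0<n_1<\cdots$.
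At most $1+\sqrt{\log_2 n}$ of them are at most $n$, which gives $n_k\ge2^{k^2}$.
Therefore the ratios $n_{k+1}/n_k$ are unbounded, and $\Delta_R$ is not differentially algebraic by \cref{lem:gap}.

The substitution $y=z/(1-8z)+z\tilde y$ induces an invertible change of the variables $y,y',y'',\dots$ over $\Q(z)$.
It would turn a nontrivial differential equation for $G_{L_R}$ into one for $\Delta_R$.
Hence $G_{L_R}$ has none of the four properties.
We have reduced finiteness of $W$ to each of them.
\end{proof}

\section{Sparse languages}\label{sec:sparse}

An \emph{EDT0L system} (with regular control) consists of an alphabet of terminals and variables, an initial word, a finite set of endomorphisms fixing the terminals, and a regular language over these endomorphisms.
A word of this \emph{control language} is applied to the initial word from left to right.
The system generates the terminal words obtained in this way.
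It is \emph{unambiguous} if no terminal word arises from two control words.

We now store the value $j$ of a counter in the length of a word, that is, as a power $z^j$.
Reading the counter becomes multiplication by $z^j$, with commutation rule $Ez^j=z\cdot z^jE$.
The appropriate identity is the $q$-analogue of \cref{lem:inversion} (cf.~\cite{GR70}), with $q=z$.
Let
\[
c(T,k)=\sum_{S\subseteq\{0,\dots,T-1\}}\ \prod_{\substack{0\le t<T\\ t\notin S}}(-z^t)\ \prod_{0\le r<k}\big(z^r-z^{|S|}\big)\ \in\ \Z[z].
\]

\begin{lemma}\label{lem:q}
If $k\ne T$, then $c(T,k)=0$.
The polynomial $c(T,T)$ is nonzero, and its lowest nonzero coefficient is $1$.
\end{lemma}

\begin{proof}
Let $\varphi_k(j)=\prod_{r<k}(z^r-z^j)$.
Then $c(T,k)$ is the value of $\prod_{t<T}(E-z^t)\,\varphi_k$ at $j=0$.
The function $\varphi_k$ is a $\Z[z]$-linear combination of the functions $j\mapsto z^{ej}$ with $0\le e\le k$.
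The operator $E-z^e$ annihilates $j\mapsto z^{ej}$, and the operators $E-z^t$ commute with each other.
So $c(T,k)=0$ for $k<T$.

On the other hand, $\varphi_k(j)=0$ for $j<k$.
For $k>T$, every summand therefore vanishes.
For $k=T$, only $S=\{0,\dots,T-1\}$ contributes, and $c(T,T)=\prod_{r<T}(z^r-z^T)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:sparse}]
Fix an integer $b\ge 5^{1/\varepsilon}$, and let $R$ be obtained from a counter machine $M$ by \cref{lem:machine}.
Let $\Omega=\{\circ,\bullet,\dd_+,\dd_-,\#\}$.
A word $y\in\Omega^*$ \emph{lies over} a skeleton $s$ if replacing $\circ,\bullet$ by $\uu$ and $\dd_+,\dd_-$ by $\dd$ turns it into $s$.
Its sign is $(-1)^{|y|_\circ+|y|_{\dd_-}}$.

The terminals are the letters of $\Omega$ and a further letter $a$.
The variables are $Z,P,X,Y,J,J'$, and the initial word is $ZP$.
For each $\omega\in\Omega$ there is an endomorphism $h_\omega$, which maps $P$ to $P^b$ and acts as follows, fixing the letters that are not mentioned:
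\[
\begin{array}{lll}
h_\circ:& Z\mapsto \circ\, ZX,& X\mapsto Xa,\\
h_\bullet:& Z\mapsto \bullet\, ZXJ,&\\
h_{\dd_+}:& Z\mapsto \dd_+ZY,& Y\mapsto Ya,\\
h_{\dd_-}:& Z\mapsto \dd_-ZY,& J'\mapsto J'a,\\
h_\#:& Z\mapsto \#Z,& J\mapsto J',\quad\text{and $X,Y,J'$ are erased.}
\end{array}
\]
A final endomorphism $h_{\mathrm{end}}$ maps $P$ to $a$ and erases the other variables.
We define two systems, for languages $N^+$ and $N^-$.
The control words for $N^\pm$ are $h_{\omega_1}\cdots h_{\omega_n}h_{\mathrm{end}}$, where $\omega_1\cdots\omega_n$ has sign $\pm$ and lies over a member of $R$.
Both control languages are regular.

After a prefix of $y=\omega_1\cdots\omega_n$ has been processed, the current word is this prefix, followed by $Z$, followed by other variables and $a$'s.
The numbers of $X$'s, $Y$'s, and $J$'s count the $\uu$'s, the $\dd$'s, and the $\bullet$'s read so far in the current block.
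The number of $J'$'s counts the $\bullet$'s in the preceding block.
So $y$ generates the word $y\,a^{b^n+\lambda(y)}$, where $\lambda(y)$ is the sum of the following contributions:
\begin{itemize}
\item each $\circ$ contributes the number of earlier $\uu$'s in its block;
\item each $\dd_+$ contributes the number of earlier $\dd$'s in its block;
\item each $\dd_-$ contributes the number of $\bullet$'s in the preceding block, or $0$ in the first block.
\end{itemize}
Both systems are unambiguous, because $y$ can be read off the generated word.
A generated word of length at most $n$ has $|y|\le\log_bn$, so there are at most $2\cdot5^{\log_bn}\le2n^\varepsilon$ of them.

Sum $\operatorname{sign}(y)\,z^{\lambda(y)}$ over all $y$ lying over a fixed skeleton $s$.
Once the positions of the $\bullet$'s are fixed, a $\dd$ with $r$ earlier $\dd$'s in its block contributes the factor $z^r-z^j$, where $j$ is the number of $\bullet$'s in the preceding block.
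As in the proof of \cref{lem:weight}, the sum thus factors as $\prod_{i=0}^mc(U_i,D_{i+1})$.
By \cref{lem:q},
\[
G_{N^+}-G_{N^-}=\sum_{s\in\Bal(R)}z^{|s|+b^{|s|}}\prod_{i}c(U_i,U_i).
\]
The lowest nonzero coefficient of each summand is $1$, so the summands of least order cannot cancel.
Hence $G_{N^+}=G_{N^-}$ if and only if $\Bal(R)=\emptyset$, that is, if and only if $H(M)=\emptyset$.
\end{proof}

\section{Further remarks and conclusions}\label{sec:conclusions}

The automata $A^\pm$ use little of the power of order two.
Before entering the sink they hold at most two stacks, of which the first only grows and the second is only popped.
The second stack can be replaced by a reading head that descends the first one and returns by $\varepsilon$-moves.
Since $G_{K_R^+}-G_{K_R^-}=\Delta_R$, the growth equality problem is undecidable also for deterministic non-erasing one-way stack automata \cite{GGH67}.

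For unambiguous context-free grammars, two distinct growth series must differ within a number of terms that is computable from the grammars.
By \cref{thm:equality}, no such bound exists at order two, even when one of the two series is fixed and rational.

We leave two problems open.
The first is universality of unambiguous indexed grammars.
Our results show that it cannot be solved by a general equality test for growth series.
They do not show that it is undecidable, because the words that cancel in our construction are different words.
The second is growth equality for deterministic checking stack automata, which may not push after they have begun to read the stack.
Our construction alternates between pushing and reading an unbounded number of times, and we do not know whether this can be avoided.

\appendix

\section{Proofs for \cref{sec:automata}}\label{app:grammar}

\begin{proof}[Proof of \cref{lem:grammar}]
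The grammar has nonterminals $X_{p,q}$, $Y_p$, and $Y'_p$ for all states $p,q$.
For a stack $x$, they describe runs starting in state $p$ with current stack $x$, as follows.
\begin{itemize}
\item $X_{p,q}[x]$: the stack is not the only one, and the last step of the run drops it and enters $q$.
\item $Y_p[x]$: the stack is not the only one, it is never dropped, and the run ends in $F$.
\item $Y'_p[x]$: the stack is the only one, and the run ends in $F$.
\end{itemize}
In the first two cases the run does not depend on the stacks below the current one.
The initial nonterminal is $Y'_{q_0}$.

Let $Z$ stand for either $Y$ or $Y'$.
For all $p\in F$ and $\gamma\in\Gamma$, add $Z_p[\gamma]\to\varepsilon$.
For every transition $p'=\delta(p,a,\gamma)$ and all states $q,r$, add the following productions.
\begin{itemize}
\item If $\op(a)$ is a push or a pop, which replaces the top symbol $\gamma$ by the word $v$:
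\[
X_{p,q}[\gamma]\to a\,X_{p',q}[v],\qquad Z_p[\gamma]\to a\,Z_{p'}[v].
\]
\item If $\op(a)=\cp$:
\[
X_{p,q}[\gamma]\to a\,X_{p',r}[\gamma]\,X_{r,q}[\gamma],\qquad
Z_p[\gamma]\to a\,X_{p',r}[\gamma]\,Z_r[\gamma],\qquad
Z_p[\gamma]\to a\,Y_{p'}[\gamma].
\]
\item If $\op(a)=\drop$:
\[
X_{p,p'}[\gamma]\to a,\qquad Y'_p[\gamma]\to a\,Y'_{p'}[\gamma].
\]
\end{itemize}
We claim that a nonterminal with stack $x$ has exactly one derivation tree for $w$ if the run on $w$ is as described above, and none otherwise.
The proof is by induction on $|w|$.
The empty word is derived only by the productions $Z_p[\gamma]\to\varepsilon$.
For a nonempty word, the first letter determines the production, except when it performs $\cp$.
In that case the unique run determines whether the copy is dropped and, if so, at which step and into which state $r$.
This fixes the production and the factorisation of the rest of $w$, and the induction hypothesis applies to the factors.
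\end{proof}

\section{Proofs for \cref{sec:undecidability}}\label{app:gap}

\begin{proof}[Proof of \cref{lem:gap}]
Suppose that $f$ is differentially algebraic, and let $\theta=z\frac{d}{dz}$.
For $P\in\Q[z,y_0,\dots,y_r]$ and a series $g$, write $P[g]=P(z,g,\theta g,\dots,\theta^rg)$.
There is a nonzero $P$ with $P[f]=0$.
Choose one whose total degree $d$ in $y_0,\dots,y_r$ is minimal; necessarily $d\ge1$.

Let $P_i=\partial P/\partial y_i$.
Some $P_i$ is a nonzero polynomial, and then $P_i[f]\neq0$ by minimality.
Let $e$ be the least order among the series $P_i[f]$, and let $c_i$ be the coefficient of $z^e$ in $P_i[f]$.
The polynomial $\chi(t)=\sum_ic_it^i$ is nonzero.

Take $k$ so large that $n_{k+1}>e$ and $\chi(n_{k+1})\neq0$.
Write $f=g+h$, where $g=\sum_{i\le k}a_iz^{n_i}$.
Every $\theta^ih$ has order $n_{k+1}$, so Taylor expansion at $f$ gives
\[
P[g]=-\sum_iP_i[f]\cdot\theta^ih+O(z^{2n_{k+1}})
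=-a_{k+1}\,\chi(n_{k+1})\,z^{e+n_{k+1}}+O(z^{e+n_{k+1}+1}).
\]
But $P[g]$ is a polynomial of degree at most $\deg_zP+d\cdot n_k$.
Hence $n_{k+1}\le\deg_zP+d\cdot n_k$ for all large $k$.
This contradicts the unboundedness of $n_{k+1}/n_k$.
\end{proof}

\end{document}
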